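\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Noncommutative polynomial averages near $L_1$]{Noncommutative polynomial ergodic averages near $L_1$: the optimal maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a trace-preserving automorphism of a semifinite von Neumann algebra and $P$ a nonconstant integer polynomial. We prove that the averages $\frac1N\sum_{n\le N}\gamma^{P(n)}(f)$ satisfy the maximal inequality on $L_p$ with a constant of order $(p-1)^{-2}$ as $p\to1$. This is the order known for Birkhoff averages, and it is optimal for every $P$. It follows that the averages converge bilaterally almost uniformly for $f\in L\log^2L$. For a finite trace they also have an integrable majorant, and for this property the class $L\log^2L$ is sharp.

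The proof has two new ingredients. A weighted estimate for matrices indexed by rational frequencies shows that high moments barely change when the averaging kernels are translated. A tensor-power amplification of Doob's inequality joins many ranges of scales without loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The individual ergodic theory of von Neumann algebras goes back to Lance \cite{La} and Yeadon \cite{Ye}. Its $L_p$ theory is due to Junge and Xu \cite{JX07}, who proved the maximal inequality for Birkhoff averages with a constant of order $(p-1)^{-2}$. This is also the optimal order in the noncommutative Doob inequality \cite{Ju,JX05}. By extrapolation \cite{Hu}, the role of Wiener's class $L\log L$ is therefore played by $L\log^2L$.

Bourgain \cite{Bo} extended Birkhoff's theorem to polynomial times for every $p>1$. The first noncommutative version, for powers and $p>(1+\sqrt5)/2$, was obtained by Chen, Hong and Wang \cite{CHW}. Hong and Wang \cite{HW} treated the primes, and Hong, Li, Ricard and Wang \cite{HLRW} reached all polynomials and all $p>1$. Their theorem does not specify the growth of the constant, and it does not apply to an operator that lies in no $L_p$ with $p>1$.

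Some condition beyond integrability is needed, since convergence along $n^d$, $d\ge2$, already fails on commutative $L_1$ \cite{BM,LaV}. The closest Orlicz-space results we know in the literature are commutative and concern the primes \cite{Tr} and their squares \cite{Mo}. Here we show that, for strong maximal inequalities near $L_1$, noncommutative polynomial averages behave just like Birkhoff averages.

Let $\N$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$, and let $\gamma$ be an automorphism with $\tau\circ\gamma=\tau$. Let $P\in\Z[x]$ have degree $d\ge1$, and put
\[
A_Nf=\frac1N\sum_{n=1}^N\gamma^{P(n)}(f).
\]
We may and do assume that $P(0)=0$ and that the leading coefficient $b_d$ is positive.

\begin{theorem}\label{thm1}
For $1<p<\infty$ and $f\in L_p(\N)$,
\[
\|(A_Nf)_{N\ge1}\|_{L_p(\N;\ell_\infty)}\le C_P\Big(\frac p{p-1}\Big)^2\|f\|_p .
\]
For no $P$ can the order $(p-1)^{-2}$ be improved, even among matrix algebras.
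\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\tau(|f|\log^2(e+|f|))<\infty$. Then $A_Nf$ converges bilaterally almost uniformly to an element of $L_1(\N)$. If $\tau(1)=1$, then also
\begin{equation}\label{orlicz}
\|(A_Nf)_{N\ge1}\|_{L_1(\N;\ell_\infty)}\le C_P\big(1+\tau(|f|\log^2(e+|f|))\big).
\end{equation}
For no $P$ does \eqref{orlicz} hold with $t\log^2(e+t)$ replaced by a Young function that is $o(t\log^2t)$ at infinity.
\end{theorem}

The optimality statements concern the maximal inequalities. We do not determine the largest Orlicz class on which convergence alone holds. From \cite{HLRW} we use only the convergence for $f\in L_2(\N)$, so the proof of Theorem~\ref{thm1} is independent of that paper.

We work with smooth averages. Fix $\varphi\in C_c^\infty(\R)$ with $\varphi\ge0$ and $\int\varphi=1$, supported in $[1/2,4]$ and positive on $[1,2]$. Put $\varphi_k(y)=2^{-k}\varphi(2^{-k}y)$. Choose $n_0\ge1$ such that $P,P'>0$ on $[n_0,\infty)$, and $k_0\ge1$ with $2^{k_0-1}>P(n_0)$. For integers $k\ge k_0$ and $t\ge0$ define measures on $\Z$ by
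\[
\mu_{k,t}=\sum_{n\ge n_0}\varphi_k(P(n)-t)P'(n)\,\delta_{P(n)},\qquad \mu_k=\mu_{k,0}.
\]
A finite measure $\nu$ on $\Z$ acts on operators by $\nu x=\sum_y\nu(y)\gamma^y(x)$. Let $\mathcal S_+$ be the set of positive elements of $\N$ whose support has finite trace. A finitely supported family $(g_k)_{k\ge k_0}$ in $\mathcal S_+$ is \emph{admissible} if $G=\sum_kg_k\le1$.

The heart of the paper is the following localized maximal estimate, stated in dual form.

\begin{proposition}\label{key}
Let $A\ge1$. For every even integer $r\ge2$ and every admissible family,
\[
\Big\|\sum_{k_0\le k<e^{Ar}}\mu_kg_k\Big\|_r\lesssim_A r^2\,\tau(G)^{1/r}.
\]
\end{proposition}

The idea of estimating integer moments of such sums is Bourgain's \cite[Lemma~7.32]{Bo}, and it is carried out for operators in \cite{HLRW}. There the factors of a moment are approximated one after another, each far more accurately than the last. The logarithms of the denominators involved then grow geometrically with $r$, which rules out a polynomial bound. We proceed differently.

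i) In Section~\ref{sec:matrix} we represent multiplication by $\mu_kg_k$ as a matrix indexed by rational frequencies. The matrix stays bounded after conjugation by a small power of the denominator, as in the method of Combes and Thomas \cite{CT}. Products of many factors therefore still involve only moderate denominators. Consequently, replacing $\mu_k$ by $\mu_{k,t}$ hardly changes the $r$th moment.

ii) Once the parameter $t$ is available, a block of scales $K\le k<(1+c)K$ is dominated by martingale averages in $t$. Doob's inequality then applies to that block.

iii) There are about $r$ blocks, so the triangle inequality would give $r^3$. In Section~\ref{sec:doob} we apply Doob's inequality in the $r$-fold tensor power of $\N$. This shows that adding a block multiplies the $r$th moment by at most a constant, as soon as the norm exceeds $Cr^2\tau(G)^{1/r}$.

Section~\ref{sec:local} combines these facts to prove Proposition~\ref{key}. The scales $k\ge e^{Ar}$ are handled in Section~\ref{sec:large} by known $L_2$ methods. The upper bounds and the convergence are proved in Section~\ref{sec:main}, and the optimality in the Appendix.

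\smallskip
\noindent\textbf{Notation.} The constants $c,C$, and those implicit in $\lesssim$, depend only on $P$ and $\varphi$ unless a subscript says otherwise. In particular they do not depend on $r$, $\N$ or $\gamma$. We write $e(x)=e^{2\pi ix}$, $\widehat\varphi(\beta)=\int\varphi(y)e(\beta y)\,dy$ and $\widehat\nu(\theta)=\sum_y\nu(y)e(\theta y)$. The reduced denominator of a rational $\rho$ is $q(\rho)$. For self-adjoint $x$, $\tau(x>\lambda)$ means $\tau(\one_{(\lambda,\infty)}(x))$.

\section{Preliminaries}

\subsection{Maximal norms}
We refer to \cite{Ju,JX07} for the Banach spaces $L_p(\N;\ell_\infty)$. For positive $x_k$, the norm of $(x_k)$ is the infimum of $\|a\|_p$ over all $a$ with $x_k\le a$ for every $k$. For $1<p<\infty$ it also equals
\begin{equation}\label{dual}
\sup\Big\{\sum_k\tau(x_kg_k):\ (g_k)\subset\mathcal S_+\text{ finite},\ \Big\|\sum_kg_k\Big\|_{p'}\le1\Big\}.
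\end{equation}
These spaces form a complex interpolation scale.

We use two known inequalities, valid for $2\le r<\infty$ and positive $x_k$. If $(\E_k)$ are trace-preserving conditional expectations onto a monotone sequence of subalgebras, then \cite{Ju,JX05}
\begin{equation}\label{doob}
\Big\|\sum_k\E_kx_k\Big\|_r\le D_r\Big\|\sum_kx_k\Big\|_r,\qquad D_r=Cr^2 .
\end{equation}
For any trace-preserving automorphism $\alpha$ and integers $n_k\ge1$, the dual form of the maximal ergodic theorem \cite{JX07} is
\begin{equation}\label{erg}
\Big\|\sum_k\frac1{n_k}\sum_{i=0}^{n_k-1}\alpha^i(x_k)\Big\|_r\lesssim r^2\Big\|\sum_kx_k\Big\|_r .
\end{equation}
Both constants are absolute. We also recall \cite{FK} that $\tau(x>\lambda)$ is increasing in $x$, and that for self-adjoint $x_j$ and $\lambda_j>0$,
\begin{equation}\label{sub}
\tau\Big(\sum_jx_j>\sum_j\lambda_j\Big)\le\sum_j\tau(x_j>\lambda_j).
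\end{equation}

Write the unitary induced by $\gamma$ on $L_2(\N)$ as $\int_{\R/\Z}e(\theta)\,dE(\theta)$. A bounded Borel function $m$ defines the multiplier $T_m=\int m\,dE$, and $\nu x=T_{\widehat\nu}x$. The \emph{spectrum} of $x\in\N\cap L_2(\N)$ is the support of its spectral measure. Elements with disjoint spectra are orthogonal. The spectrum of $xx'$ lies in the sum of the spectra of $x$ and $x'$ \cite[Chapter~XI, \S1]{Ta}.

Finally, $x_N\to x$ bilaterally almost uniformly (b.a.u.) if for each $\varepsilon>0$ there is a projection $e$ with $\tau(1-e)<\varepsilon$ and $\|e(x_N-x)e\|_\infty\to0$. This implies convergence in measure.

\subsection{Exponential sums}
For rational $\rho$ with $q=q(\rho)$, let $S(\rho)=q^{-1}\sum_{n\bmod q}e(\rho P(n))$.

\begin{lemma}\label{circle}
There are $\delta,\eta\in(0,1/10)$, depending only on $d$, with the following properties.

\emph{(i)} $|S(\rho)|\lesssim q(\rho)^{-\delta}$. If $q(\rho)$ is prime, then $|S(\rho)|\lesssim q(\rho)^{-1/2}$.

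\emph{(ii)} If $0\le t\le2^{(1+\eta)k}$ and $1\le Q\le2^{\delta k}$, then for all $\theta\in\R$,
\[
\widehat\mu_{k,t}(\theta)=\sum_{\rho\in\Q,\ q(\rho)\le Q}S(\rho)\,e(t(\theta-\rho))\,\widehat\varphi(2^k(\theta-\rho))+O(Q^{-\delta}).
\]
In particular, $\mu_{k,t}(\Z)\lesssim1$ for these $t$.
\end{lemma}

\begin{proof}
Part (i) consists of the bounds of Hua \cite[Theorem~7.1]{Va} and Weil \cite[Chapter~11]{IK}.

Part (ii) is the usual circle method. Put $N=(2^k+t)^{1/d}$, which we may assume large, so that $N^d2^{-k}\lesssim N^{d\eta}$. The function
\[
F_\beta(x)=\varphi_k(P(x)-t)P'(x)e(\beta P(x)),\qquad x\ge n_0,
\]
is supported where $x$ is comparable to $N$. It satisfies
\[
\int F_\beta=e(t\beta)\widehat\varphi(2^k\beta),\qquad\int|F_\beta'|\lesssim N^{-1}(N^{d\eta}+N^d|\beta|).
\]
Take $\eta\le1/(20d)$. Suppose that $\theta=\rho+\beta$ with $q(\rho)\le N^{1/10}$ and $|\beta|\le N^{1/10-d}$; at most one $\rho$ qualifies. Comparing the sum over each class modulo $q(\rho)$ with an integral gives
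\[
\widehat\mu_{k,t}(\theta)=S(\rho)e(t\beta)\widehat\varphi(2^k\beta)+O(N^{-4/5}).
\]
If there is no such $\rho$, Dirichlet's theorem gives a reduced $a/q$ with $N^{1/20}<q\le N^{d-1/20}$ and $|b_d\theta-a/q|\le q^{-2}$. Weyl's inequality \cite[Lemma~2.4]{Va} and partial summation then give $|\widehat\mu_{k,t}(\theta)|\lesssim N^{d\eta-\delta_0}$, with $\delta_0=\delta_0(d)>0$. Decrease $\eta$ so that $d\eta\le\delta_0/2$.

Take $\delta$ small, so that $Q\le N^{1/10}$. The points $\rho$ in the stated sum are $Q^{-2}$-separated, and $|\widehat\varphi(u)|\lesssim u^{-2}$. Hence the terms with $|\theta-\rho|>N^{1/10-d}$ contribute $O(N^{-1/10})$ in total. If the qualifying $\rho$ has $q(\rho)>Q$, its main term is $O(Q^{-\delta})$ by (i). All the other errors are $O(Q^{-\delta})$ when $\delta$ is small enough.
\end{proof}

If $n\ge n_0$, $k\ge k_0$ and $2^k\le P(n)<2^{k+1}$, then $\mu_k(P(n))\gtrsim2^{-k/d}$. Also $\sum_{0\le k\le\log_2P(N)}2^{k/d}\lesssim N$. So there is $n_1=n_1(P)$ such that, for $f\ge0$,
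\begin{equation}\label{dom}
\mu_kf\le a\ \text{ for all }k\ge k_0\quad\Longrightarrow\quad A_Nf\le Ca+\sum_{n\le n_1}\gamma^{P(n)}(f)\ \text{ for all }N .
\end{equation}

\section{An amplified version of Doob's inequality}\label{sec:doob}

The triangle inequality and \eqref{doob} would give the next lemma with $rD_r$ in place of $4D_r$. Removing this factor $r$ is what leads to the optimal exponent.

\begin{lemma}\label{amp}
Let $\Omega$ be a finite probability space, and let $(\E_k)$ be the conditional expectations of a finite monotone sequence of $\sigma$-algebras on $\Omega$. Let $r\ge2$ be an integer, $X\in\mathcal S_+$, and $G_k:\Omega\to\mathcal S_+$. With norms taken in $L_r(\Omega;L_r(\N))$, put
\[
x=\|X\|_r,\qquad y=\Big\|X+\sum_k\E_kG_k\Big\|_r,\qquad g=\Big\|\sum_kG_k\Big\|_r .
\]
Then $y^r\le x^r+4D_r\,g\,y^{r-1}$. In particular, $y^r\le\max\{2x^r,(8D_rg)^r\}$.
\end{lemma}

\begin{proof}
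Order the $\sigma$-algebras increasingly, put $Y=\sum_k\E_kG_k$, and note that $x\le y$. Take independent points $\omega_1,\dots,\omega_r\in\Omega$ and $r$ further independent fair coins. In the tensor power $\N^{\otimes r}$, define for $0\le j\le r$
\[
Z_j=(X+Y(\omega_1))\otimes\dots\otimes(X+Y(\omega_j))\otimes X^{\otimes(r-j)} .
\]
Thus $\|Z_j\|_r=y^jx^{r-j}$. For $j\ge1$, let $G_{j,k}$ be obtained from $Z_j$ by replacing the $j$th factor with $G_k(\omega_j)$.

Let $\mathcal F_{j,k}$ be generated by the first $j-1$ points, the first $j-1$ coins, and the $k$th $\sigma$-algebra in the variable $\omega_j$. These $\sigma$-algebras increase in the lexicographic order. Let $\chi_j$ be the indicator that the first $j-1$ coins show heads, and put
\[
H_{j,k}=2(\chi_j-\chi_{j+1})G_{j,k}\ge0 .
\]
The $j$th coin is independent of the other variables, so
\[
\sum_{j,k}\E(H_{j,k}\mid\mathcal F_{j,k})=\sum_{j=1}^r\chi_j(Z_j-Z_{j-1})\ge\chi_r(Z_r-Z_0)\ge0 .
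\]
The last operator has norm $2^{-(r-1)/r}\|Z_r-Z_0\|_r\ge(y^r-x^r)/2$.

On the other hand, the indicators $\chi_j-\chi_{j+1}$ are disjoint and have means $2^{-j}$. Therefore
\[
\Big\|\sum_{j,k}H_{j,k}\Big\|_r^r=2^r\sum_{j=1}^r2^{-j}(y^{j-1}gx^{r-j})^r\le(2gy^{r-1})^r .
\]
The first assertion now follows from \eqref{doob}. If $y\ge8D_rg$, it gives $y^r\le x^r+y^r/2$, which proves the second.
\end{proof}

\section{A matrix method for comparing moments}\label{sec:matrix}

The goal of this section is to show that the kernels can be translated at little cost.

\begin{proposition}\label{compare}
There are $K_*,c>0$ with the following property. Let $K\ge K_*$, let $J$ be a finite set of integers $k\ge K$, and let $(g_k)$ be admissible. Put $Z_t=\sum_{k\in J}\mu_{k,t}g_k$. Then, for every even $r\ge2$ and every integer $0\le t\le2^{(1+\eta)K}$,
\[
\|Z_0\|_r\le\|Z_t\|_r+C|J|\exp\Big(-\frac{cK}{r\log K}\Big)\tau(G)^{1/r}.
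\]
\end{proposition}

Write $F_R=\{\rho\in\Q/\Z:q(\rho)\le R\}$. The arithmetic input is the following lemma, which we prove after the proposition.

\begin{lemma}\label{schur}
Let $R$ be large and $\sigma=1/(24d\log\log R)$. On $\N$-valued matrices indexed by $F_R$, entrywise multiplication by $S(\rho-\rho')$ is a contraction for the operator norm. Entrywise multiplication by $q(\rho)^\sigma S(\rho-\rho')q(\rho')^{-\sigma}$ has norm $O(1)$.
\end{lemma}

\subsection{Proof of Proposition \ref{compare}}
We have $\|Z_0\|_r\lesssim|J|\tau(G)^{1/r}$, so we may assume $r\le K$. Set
\[
R=2^{\delta K},\qquad Q=R^{\delta/8},\qquad\varepsilon=2^{-K/2},
\]
and let $\sigma$ be as in Lemma~\ref{schur}. For $K_*$ large we have $\sigma\le\delta$, $2\varepsilon<R^{-4}$ and $r\varepsilon<R^{-2}$.

\emph{Step 1: frequency components.}
Let $\kappa\ge0$ be the Fej\'er kernel on $\R$ with $\widehat\kappa(\beta)=(1-|\beta|/\varepsilon)_+$. Let $\psi_k$ be the restriction of $\varphi_k*\kappa$ to $\Z$. By Poisson summation, $\psi_k$ is a probability measure and $\widehat\psi_k(\beta)=\widehat\varphi(2^k\beta)\widehat\kappa(\beta)$ for $|\beta|\le1/2$. For $\alpha\in\Q/\Z$ put
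\[
g_k^t[\alpha]=\sum_{y\in\Z}\psi_k(y-t)e(-\alpha y)\gamma^y(g_k).
\]
This is the image of $g_k$ under the multiplier $e(t(\theta-\alpha))\widehat\psi_k(\theta-\alpha)$. Its spectrum lies in $\alpha+[-\varepsilon,\varepsilon]$, and these arcs are disjoint for $\alpha\in F_{R^2}$.

We claim that whenever $F_{\sqrt R}\subset\Lambda\subset F_{R^2}$,
\begin{equation}\label{approx}
\Big\|\mu_{k,t}g_k-\sum_{\alpha\in\Lambda}S(\alpha)g_k^t[\alpha]\Big\|_2\lesssim R^{-\delta/2}\tau(G)^{1/2}.
\end{equation}
To see this, apply Lemma~\ref{circle}(ii) with denominators up to $\sqrt R$. The terms other than the one nearest to $\theta$ contribute $O((R2^{-k})^2)$. Inserting the cutoff $\widehat\kappa$ in the nearest term costs
\[
|\widehat\varphi(2^k\beta)(1-\widehat\kappa(\beta))|\lesssim2^{-k}/\varepsilon\le2^{-K/2}.
\]
The multipliers with $\alpha\in\Lambda\setminus F_{\sqrt R}$ have disjoint supports, and their coefficients are $O(R^{-\delta/2})$. Since $\|g_k\|_2^2\le\tau(G)$, the claim follows.

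\emph{Step 2: the matrix.}
For $\rho,\rho'\in F_R$ define
\[
\mathbf a_t(\rho,\rho')=S(\rho-\rho')\sum_{k\in J}g_k^t[\rho-\rho'].
\]
Let $h_y$ be the column $(e(-\rho y))_{\rho\in F_R}$. The matrix $(g_k^t[\rho-\rho'])_{\rho,\rho'}$ equals
\[
\sum_y\psi_k(y-t)\,\gamma^y(g_k)\otimes h_yh_y^* .
\]
It lies between $0$ and $1$, because $0\le g_k\le1$ and $\sum_y\psi_k(y-t)h_yh_y^*$ is the identity matrix. Let $W$ be the diagonal matrix with entries $q(\rho)^\sigma$. Lemma~\ref{schur} gives
\begin{equation}\label{norms}
\|\mathbf a_t\|\le|J|,\qquad\|W\mathbf a_tW^{-1}\|\lesssim|J|.
\end{equation}
If $\rho'\in F_Q$, then $F_{\sqrt R}\subset F_R-\rho'\subset F_{R^2}$. So \eqref{approx} yields
\begin{equation}\label{column}
\Big\|Z_t-\sum_{\rho\in F_R}\mathbf a_t(\rho,\rho')\Big\|_2\lesssim|J|R^{-\delta/2}\tau(G)^{1/2}\qquad(\rho'\in F_Q).
\end{equation}

\emph{Step 3: powers.}
For a column $u=(u(\rho))_{\rho\in F_R}$, write $\Sigma u=\sum_\rho u(\rho)$ and $\|u\|_2^2=\sum_\rho\|u(\rho)\|_2^2$. Let $\Pi$ delete the coordinates outside $F_Q$. Define
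\[
u_1^t(\rho)=\mathbf a_t(\rho,0),\qquad u_{m+1}^t=\mathbf a_t\Pi u_m^t .
\]
By Lemma~\ref{circle}(i), $q(\rho)^\sigma|S(\rho)|\lesssim1$. Orthogonality therefore gives $\|Wu_1^t\|_2\lesssim|J|\tau(G)^{1/2}$. It follows from \eqref{norms} that
\begin{equation}\label{um}
\|u_m^t(\rho)\|_\infty\le|J|^m,\qquad\|Wu_m^t\|_2\le(C|J|)^m\tau(G)^{1/2}.
\end{equation}
The spectrum of $u_m^t(\rho)$ lies in $\rho+[-m\varepsilon,m\varepsilon]$. Hence for $m\le r/2$ the entries of $u_m^t$ are pairwise orthogonal. In particular,
\begin{equation}\label{orth}
\|\Sigma u_m^t\|_2=\|u_m^t\|_2,\qquad\|\Sigma(1-\Pi)u_m^t\|_2\le Q^{-\sigma}\|Wu_m^t\|_2 .
\end{equation}
Now use the identity
\begin{align*}
Z_t^{m+1}-\Sigma u_{m+1}^t={}&Z_t(Z_t^m-\Sigma u_m^t)+Z_t\,\Sigma(1-\Pi)u_m^t\\
&+\sum_{\rho'\in F_Q}\Big(Z_t-\sum_{\rho\in F_R}\mathbf a_t(\rho,\rho')\Big)u_m^t(\rho').
\end{align*}
We have $\|Z_t\|_\infty\lesssim|J|$ and $|F_Q|R^{-\delta/2}\le Q^{-2}\le Q^{-\sigma}$. So \eqref{column}, \eqref{um} and \eqref{orth} give, by induction on $m\le r/2$,
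\begin{equation}\label{power}
\|Z_t^m-\Sigma u_m^t\|_2\le(C|J|)^mQ^{-\sigma}\tau(G)^{1/2}.
\end{equation}

\emph{Step 4: translation.}
By definition, $g_k^t[\alpha]=e(-\alpha t)\gamma^t(g_k^0[\alpha])$. Since $\gamma^t$ is multiplicative, induction gives
\[
u_m^t(\rho)=e(-\rho t)\gamma^t(u_m^0(\rho)).
\]
By \eqref{orth}, $\|\Sigma u_m^t\|_2$ is therefore independent of $t$. Taking $m=r/2$ in \eqref{power}, we obtain
\[
\|Z_0\|_r^{r/2}\le\|Z_t\|_r^{r/2}+2(C|J|)^{r/2}Q^{-\sigma}\tau(G)^{1/2}.
\]
As $\sigma\log Q\gtrsim K/\log K$, the proposition follows on taking the power $2/r$. \qed

\subsection{Proof of Lemma \ref{schur}}
Suppose that $m(\rho,\rho')=\langle x_\rho,x'_{\rho'}\rangle$ for vectors in a Hilbert space. Then entrywise multiplication by $m$ has norm at most $\max\|x_\rho\|\max\|x'_{\rho'}\|$, also on operator-valued matrices.

Equip the periodic functions on $\Z$ with the inner product given by the mean value. The characters $n\mapsto e(\alpha n)$, $\alpha\in\Q/\Z$, form an orthonormal basis. The unit vectors $v_\rho(n)=e(\rho P(n))$ satisfy $\langle v_\rho,v_{\rho'}\rangle=S(\rho-\rho')$. This proves the first assertion.

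Let $V$ multiply the character $\alpha$ by $q(\alpha)^\sigma$. Then
\[
S(\rho-\rho')=\langle V^{-1}v_\rho,Vv_{\rho'}\rangle .
\]
Since $v_{\rho'}$ has period $q(\rho')$, we have $\|Vv_{\rho'}\|\le q(\rho')^\sigma$. It remains to prove that
\[
M(\rho):=q(\rho)^{2\sigma}\|V^{-1}v_\rho\|^2\lesssim1\qquad(\rho\in F_R).
\]
In the rest of this proof $p$ denotes a prime. Write $\rho=\sum_p\rho_p$, where $q(\rho_p)$ is a power of $p$. The Chinese remainder theorem gives $M(\rho)=\prod_{p\mid q(\rho)}M(\rho_p)$.

Let $q(\rho_p)=p^j$. For $0\le i\le j$, let $\pi_i$ be the squared norm of the projection of $v_{\rho_p}$ onto the functions of period $p^{j-i}$. Thus $1=\pi_0\ge\pi_1\ge\dots\ge\pi_j$, and summation by parts gives
\begin{equation}\label{Mp}
M(\rho_p)=1+\sum_{i=1}^j\big(p^{2\sigma i}-p^{2\sigma(i-1)}\big)\pi_i\le1+2\sigma\log p\sum_{i=1}^jp^{2\sigma i}\pi_i .
\end{equation}
We claim that
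\begin{equation}\label{pi}
\pi_i\lesssim\min\{p^{-1},p^{-i/(3d)}\}\qquad(1\le i\le j).
\end{equation}
If $j=1$, then $\pi_1=|S(\rho_p)|^2$ and Lemma~\ref{circle}(i) applies. Let $j\ge2$. For $1\le i\le j/2$ we have
\[
P(n+p^{j-i}h)\equiv P(n)+p^{j-i}hP'(n)\pmod{p^j}.
\]
Averaging over $h$ shows that $\pi_i$ is the density of those $n$ with $p^i\mid P'(n)$. In particular $\pi_1\lesssim1/p$.

This density is also $O(p^{-i/d})$. For $d=1$ it vanishes unless $p^i\mid b_1$. For $d\ge2$, factor $P'$ over $\overline{\Q}_p$. Every such $n$ lies within $p$-adic distance $(db_dp^{-i})^{1/(d-1)}$ of one of the $d-1$ roots, and a ball of radius $\varrho$ meets $\Z_p$ in a set of measure at most $\varrho$. For $i>j/2$ we use $\pi_i\le\pi_{\lfloor j/2\rfloor}$ and $\lfloor j/2\rfloor\ge i/3$. This proves \eqref{pi}.

Since $\sigma\le1/(24d)$, splitting the sum in \eqref{Mp} at $i=6d$ gives
\[
\log M(\rho)\lesssim\sigma\sum_{p\mid q(\rho)}p^{12d\sigma-1}\log p .
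\]
Put $L=\log R$. For $p\le L^2$ we have $p^{12d\sigma}\le e$, so these primes contribute $O(\sigma\log L)=O(1)$ by Mertens' estimate. For $p>L^2$ we have $p^{12d\sigma-1}\le p^{-1/2}\le1/L$, while $\sum_{p\mid q(\rho)}\log p\le L$. Hence $M(\rho)\lesssim1$. \qed

\section{Proof of the localized maximal estimate--Proposition~\ref{key}}\label{sec:local}

Put $g=\tau(G)^{1/r}$, so that $\|g_k\|_r\le\|G\|_r\le g$. We first prove that if $K$ is a sufficiently large integer and $K<K'\le\lceil e^{Ar}\rceil$, then
\begin{equation}\label{range}
\Big\|\sum_{K\le k<K'}\mu_kg_k\Big\|_r\lesssim_A(r^2+r\mathcal E)\,g,\qquad\mathcal E=K'\exp\Big(-\frac{cK}{r\log K}\Big).
\end{equation}

Define $L_0=K$ and $L_{b+1}=\min\{K',\lfloor(1+\eta/2)L_b\rfloor\}$. This sequence reaches $K'$ after $B\lesssim_Ar$ steps. Put
\[
X_b=\sum_{L_b\le k<K'}\mu_kg_k,\qquad y_b=\|X_b\|_r,
\]
so that $y_B=0$. Fix $b<B$, and set
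\[
I=[L_b,L_{b+1})\cap\Z,\qquad j=L_b-3,\qquad T=2^{L_{b+1}+3}.
\]
Since $K$ is large, $2T\le2^{(1+\eta)j}$.

\emph{Step 1: translating one block.}
Let $0\le t<T$ and $Y_t=\sum_{k\in I}\mu_{k,t}g_k$. For $k\ge L_{b+1}$ we have $t\le2^{k+3}$, and the mean value theorem gives $\|\mu_{k,t}-\mu_k\|_{\ell_1}\lesssim T2^{-k}$. The sum of these bounds over $k\ge L_{b+1}$ is $O(1)$. Apply Proposition~\ref{compare} to $J=[L_b,K')\cap\Z$. Since $x/\log x$ increases, we get
\begin{equation}\label{step1}
y_b\le\|X_{b+1}+Y_t\|_r+C(1+\mathcal E)g\qquad(0\le t<T).
\end{equation}

\emph{Step 2: domination by martingale averages.}
For $k\in I$ and $y\in\Z$,
\[
\varphi_k(y-t)\lesssim2^{-k}\sum_{s=t}^{t+2^{k+2}}\varphi_j(y-s).
\]
Indeed, if the left side is nonzero, the sum includes every integer $s$ with $y-s\in[2^j,2^{j+1}]$.

Identify $\Omega=\Z/2T\Z$, with its uniform probability, with $\{0,\dots,2T-1\}$. Put $G_k(s)=\mu_{j,s}g_k$ for $s\in\Omega$. For $0\le t<T$ we obtain
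\[
Y_t\le C\sum_{k\in I}2^{-k}\sum_{s=t}^{t+2^{k+2}}G_k(s).
\]
The measure $\mu_{j,s}$ does not depend on $k$ and has bounded mass. Hence $\|\sum_{k\in I}G_k(s)\|_r\lesssim g$ for every $s\in\Omega$.

For $h\in\Omega$, let $\E_k^h$ be the conditional expectation for the partition of $\Omega$ into the intervals $h+[i2^{k+3},(i+1)2^{k+3})$. For fixed $h$ these partitions are nested. The average of $\E_k^h$ over $h$ is convolution with $2^{-k-3}(1-|s|2^{-k-3})_+$. Therefore
\[
Y_t\le\frac1{2T}\sum_{h\in\Omega}\sum_{k\in I}\E_k^h(CG_k)(t)\qquad(0\le t<T).
\]
By convexity and Lemma~\ref{amp},
\begin{align*}
\frac1T\sum_{0\le t<T}\|X_{b+1}+Y_t\|_r^r&\le2\max_h\Big\|X_{b+1}+\sum_{k\in I}\E_k^h(CG_k)\Big\|^r_{L_r(\Omega;L_r(\N))}\\
&\le4\max\{y_{b+1},C'r^2g\}^r .
\end{align*}

\emph{Step 3: conclusion.}
Choosing the best $t$ in \eqref{step1}, we find
\[
y_b\le4^{1/r}\max\{y_{b+1},C'r^2g\}+C(1+\mathcal E)g .
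\]
Iteration gives $y_0\le4^{B/r}(C'r^2+CB(1+\mathcal E))g$. Since $B\lesssim_Ar$, this is \eqref{range}.

To prove Proposition~\ref{key} we may assume that $r$ is large in terms of $A$, since otherwise there are only boundedly many terms. The terms with $k<r^2$ contribute $O(r^2g)$ by the triangle inequality. For the others, apply \eqref{range} with $(K,K')=(r^2,r^3)$ and with $(K,K')=(r^3,\lceil e^{Ar}\rceil)$. The corresponding values of $\mathcal E$ are
\[
r^3e^{-cr/(2\log r)}\qquad\text{and}\qquad\lceil e^{Ar}\rceil e^{-cr^2/(3\log r)},
\]
and both are $O_A(1)$. \qed

\section{Estimates for the major-arc approximations}\label{sec:large}

At very large scales a common denominator is available. We use Bourgain's factorial moduli \cite[Section~7]{Bo} together with a Rademacher--Menshov argument, as in \cite{MST}.

\begin{proposition}\label{large}
For every sufficiently large integer $s$ and every admissible family, $\sum_{k\ge4^s}\mu_kg_k=Y'+Y''$, with $Y',Y''$ self-adjoint and
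\[
\|Y'\|_r\lesssim r^2\|G\|_r\quad(2\le r<\infty),\qquad\|Y''\|_2\lesssim s2^{-\delta s}\|G\|_2 .
\]
\end{proposition}

\begin{lemma}\label{RM}
Let $m_0,\dots,m_{n-1}$ be multipliers with $|m_0|+\sum_i|m_{i+1}-m_i|\le\lambda$ pointwise. Then, for $x_i\in\mathcal S_+$,
\[
\Big\|\sum_iT_{m_i}x_i\Big\|_2\lesssim\lambda\log(2n)\Big\|\sum_ix_i\Big\|_2 .
\]
\end{lemma}

\begin{proof}
After padding, assume that $n$ is a power of $2$. For a dyadic interval $J$ of at least two indices, with right half $J^+$, put
\[
\Delta_J=m_{\min J^+}-m_{\min J},\qquad x_J=\sum_{i\in J^+}x_i .
\]
The binary expansion of $i$ gives $\sum_iT_{m_i}x_i=T_{m_0}\sum_ix_i+\sum_JT_{\Delta_J}x_J$. For the intervals of one fixed length, $\sum_J|\Delta_J|^2\le\lambda^2$. Also $\sum_J\|x_J\|_2^2\le\|\sum_ix_i\|_2^2$, because $\tau(x_ix_{i'})\ge0$. So each length contributes at most $\lambda\|\sum_ix_i\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
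For $u\ge s$ put $Q_u=(2^u)!$. If $k\ge4^u$, then $Q_u\le2^{k/2}$. For such $k$ define
\[
\nu_{u,k}(y)=\varphi_k(y)\,\#\{n\bmod Q_u:P(n)\equiv y\},\qquad\omega_{u,k}(y)=Q_u\varphi_k(y)\one_{Q_u\mid y}.
\]
By Poisson summation,
\[
\widehat\nu_{u,k}(\theta)=\sum_{\rho\in Q_u^{-1}\Z}S(\rho)\widehat\varphi(2^k(\theta-\rho)),\qquad\widehat\omega_{u,k}(\theta)=\sum_{\rho\in Q_u^{-1}\Z}\widehat\varphi(2^k(\theta-\rho)).
\]
Both measures are bounded by a constant times the convolution of two probability measures. The first is supported in $[0,Q_u)$ and does not depend on $k$. The second is uniform on $Q_u\Z\cap[0,2^{k+2}]$. Applying \eqref{erg} to $\gamma^{Q_u}$ gives
\begin{equation}\label{periodic}
\Big\|\sum_{k\ge4^u}\nu_{u,k}g_k\Big\|_r+\Big\|\sum_{k\ge4^u}\omega_{u,k}g_k\Big\|_r\lesssim r^2\|G\|_r .
\end{equation}
We take $Y'=\sum_{k\ge4^s}\nu_{s,k}g_k$. Then $Y''=\sum_{u\ge s}(U_u+V_u)$, where
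\[
U_u=\sum_{4^u\le k<4^{u+1}}(\mu_k-\nu_{u,k})g_k,\qquad V_u=\sum_{k\ge4^{u+1}}(\nu_{u+1,k}-\nu_{u,k})g_k .
\]
A rational $\rho\notin Q_u^{-1}\Z$ has $q(\rho)>2^u$, and hence $|S(\rho)|\lesssim2^{-\delta u}$.

To estimate $U_u$, let $R_u=2^{\delta4^u}$. Since $s$ is large, $Q_u\le R_u$. Let $\rho=\rho(\theta)$ be a rational nearest to $\theta$ among those with denominator at most $R_u$. For $4^u\le k<4^{u+1}$, Lemma~\ref{circle}(ii) and the decay of $\widehat\varphi$ give
\[
\widehat\mu_k(\theta)-\widehat\nu_{u,k}(\theta)=\one_{\rho\notin Q_u^{-1}\Z}\,S(\rho)\widehat\varphi(2^k(\theta-\rho))+O(R_u^{-\delta}).
\]
Here $\rho$ does not depend on $k$, and $\sum_k|\widehat\varphi(2^{k+1}\beta)-\widehat\varphi(2^k\beta)|\lesssim1$ uniformly in $\beta$. So Lemma~\ref{RM} applies with $\lambda\lesssim2^{-\delta u}+4^uR_u^{-\delta}\lesssim2^{-\delta u}$. It gives $\|U_u\|_2\lesssim u2^{-\delta u}\|G\|_2$.

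To estimate $V_u$, let $\rho$ now be a point of $Q_{u+1}^{-1}\Z$ nearest to $\theta$. Put $m(\theta)=\one_{\rho\notin Q_u^{-1}\Z}S(\rho)$. The other lattice points contribute $O((Q_{u+1}2^{-k})^2)$, so
\[
\widehat\nu_{u+1,k}-\widehat\nu_{u,k}=m\,\widehat\omega_{u+1,k}+O(2^{-k})\qquad(k\ge4^{u+1}).
\]
Since $\|m\|_\infty\lesssim2^{-\delta u}$, \eqref{periodic} with $r=2$ gives $\|V_u\|_2\lesssim2^{-\delta u}\|G\|_2$. Summing over $u\ge s$ completes the proof.
\end{proof}

\section{Proof of the main results--Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:main}

The optimality assertions are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: admissible families.}
Let $(g_k)$ be admissible and $Z=\sum_k\mu_kg_k$. Given an even $r\ge2$, take $s=A_0r$, where the integer $A_0$ is so large that Proposition~\ref{large} applies and $s2^{-\delta s}\lesssim e^{-r}$. Proposition~\ref{key} covers the terms with $k<4^s$. Thus $Z=Z'+Z''$ with
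\[
\|Z'\|_r\lesssim r^2\tau(G)^{1/r},\qquad\|Z''\|_2\lesssim e^{-r}\tau(G)^{1/2}.
\]
Chebyshev's inequality and \eqref{sub} give $\tau(Z>Cr^2)\lesssim e^{-r}\tau(G)$. This holds for every even $r$, so
\[
\tau(Z>\lambda)\lesssim e^{-c\sqrt\lambda}\,\tau(G)\qquad(\lambda\ge4C).
\]
For smaller $\lambda$ we use $\tau(Z)\lesssim\tau(G)$. Integration gives
\begin{equation}\label{restricted}
\|Z\|_\varrho\lesssim\varrho^2\,\tau(G)^{1/\varrho}\qquad\text{for all real }\varrho\ge1 .
\end{equation}

\emph{Step 2: general families.}
Now let $(g_k)\subset\mathcal S_+$ be any finite family, with $G$ and $Z$ defined as before, and let $r\ge2$ be real. We claim that
\begin{equation}\label{strong}
\|Z\|_r\lesssim r^2\|G\|_r .
\end{equation}
We use a Marcinkiewicz-type argument in the manner of \cite{JX07}. For $j\in\Z$ put
\[
e_j=\one_{(2^{j-1},2^j]}(G),\qquad Z_j=\sum_k\mu_k(e_jg_ke_j).
\]
The family $(2^{-j}e_jg_ke_j)_k$ is admissible, with sum at most $e_j$. By \eqref{restricted} there is $b\lesssim r^2$ such that
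\[
\|Z_j\|_\varrho\le b2^j\tau(e_j)^{1/\varrho}\qquad\text{for }\varrho=r/2\text{ and }\varrho=2r .
\]
Let $C_0=\sum_{j\in\Z}2^{-|j|/8}$. For each $i\in\Z$, the Cauchy--Schwarz inequality gives
\[
g_k\le C_0\sum_j2^{|i-j|/8}e_jg_ke_j,\qquad\text{hence}\qquad Z\le C_0\sum_j2^{|i-j|/8}Z_j .
\]
Apply \eqref{sub}, and then Chebyshev's inequality with exponent $2r$ for $j\le i$ and exponent $r/2$ for $j>i$:
\begin{align*}
\tau(Z>C_0^2b2^i)&\le\sum_j\tau\big(Z_j>b2^{i-|i-j|/4}\big)\\
&\le\sum_{j\le i}2^{-3(i-j)r/2}\tau(e_j)+\sum_{j>i}2^{5(j-i)r/8}\tau(e_j).
\end{align*}
Multiplying by $2^{ir}$ and summing over $i$, we get
\[
\|Z\|_r^r\lesssim(2C_0^2b)^r\sum_j2^{jr}\tau(e_j)\le(4C_0^2b)^r\|G\|_r^r .
\]
This proves \eqref{strong}.

\emph{Step 3: duality.}
Let $1<p\le2$ and $f\ge0$. Apply \eqref{strong} to $\gamma^{-1}$ with $r=p'$. By \eqref{dual},
\[
\|(\mu_kf)_{k\ge k_0}\|_{L_p(\N;\ell_\infty)}\lesssim(p')^2\|f\|_p .
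\]
By \eqref{dom}, the same bound holds for $(A_Nf)_N$. A general $f$ is a linear combination of four positive elements of no larger norm. For $p>2$, interpolate with the trivial estimate on $L_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
This is Yano's extrapolation argument; compare \cite{Hu}. Put $\Phi(t)=t\log^2(e+t)$. The positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$ have $\Phi$-moments at most $2\tau(\Phi(|f|))$, by the inequality for singular numbers of a sum \cite{FK}. So we may assume $f\ge0$.

Let $f_0=f\one_{[0,1)}(f)$. For $j\ge1$, let $e_j$ be the spectral projection of $f$ for $[\exp(j-1),\exp j)$, and let $f_j=fe_j$. Take $p_0=2$ and $p_j=1+1/j$. Theorem~\ref{thm1} provides $b_j\ge0$ with
\[
A_Nf_j\le b_j\ \text{ for all }N,\qquad\|b_j\|_{p_j}\lesssim(j+1)^2\|f_j\|_{p_j}.
\]
We have $\|f_0\|_2\le\tau(f)^{1/2}$. For $j\ge1$, distinguishing whether $\tau(e_j)\ge\exp(-2j-2)$ gives
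\[
\|f_j\|_{p_j}\le\exp(j)\,\tau(e_j)^{j/(j+1)}\lesssim\tau(f_j)+\exp(-j).
\]
The norm of $L_1(\N)+\N$ is dominated by every $L_p$-norm. Hence
\[
\sum_{j\ge0}\|b_j\|_{L_1(\N)+\N}\lesssim1+\tau(\Phi(f)).
\]
If $\tau(1)=1$, this norm is the $L_1$-norm. The majorant $\sum_jb_j$ then proves \eqref{orlicz}.

In general, $B_n=\sum_{j>n}b_j$ tends to $0$ in measure. The element $f^{(n)}=\sum_{j\le n}f_j$ belongs to $L_2(\N)$. By \cite[Theorem~1.1]{HLRW}, $A_Nf^{(n)}$ converges b.a.u.\ to some $h_n$. Since
\[
0\le A_N(f^{(n')}-f^{(n)})\le A_N(f-f^{(n)})\le B_n\qquad(n'>n),
\]
the sequence $h_n$ converges in measure to some $h$ with $0\le h-h_n\le B_n$. Fatou's lemma gives $\|h\|_1\le\|f\|_1$.

Given $\varepsilon>0$, choose for each $i\ge1$ an index $n_i$ and a projection $q_i$ such that
\[
\tau(1-q_i)<\varepsilon2^{-i},\qquad q_iB_{n_i}q_i\le2^{-i},\qquad\lim_N\|q_i(A_Nf^{(n_i)}-h_{n_i})q_i\|_\infty=0 .
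\]
For $q=\bigwedge_iq_i$ we have $\tau(1-q)<\varepsilon$. Moreover, $\limsup_N\|q(A_Nf-h)q\|_\infty\le2^{-i}$ for every $i$. Thus $A_Nf\to h$ b.a.u.
\end{proof}

\appendix

\section{Optimality for every polynomial}

We adapt the triangular-truncation example that Junge and Xu \cite{JX05} used for martingales. Let $\N=M_n$ with its normalized trace, where $n\ge3$. Let $\gamma$ be conjugation by the diagonal unitary with entries $e(\theta_j)$. Then $A_N$ multiplies the $(i,j)$ entry by $m_N(\theta_i-\theta_j)$, where
\[
m_N(\theta)=\frac1N\sum_{l\le N}e(\theta P(l)).
\]
By Weyl's equidistribution theorem, $m_N(\theta)\to0$ for irrational $\theta$.

Fix $\varepsilon>0$. Choose $\theta_1,N_1,\theta_2,N_2,\dots$ in this order, with $1,\theta_1,\dots,\theta_n$ rationally independent. Take $N_k$ so large that $|m_{N_k}(\theta_i)|<\varepsilon$ and $|m_{N_k}(\theta_i-\theta_j)|<\varepsilon$ for all $i,j\le k$, with $i\ne j$ in the second inequality. Take the later $\theta_j$ so small that replacing them by $0$ changes the symbol of $A_{N_k}$ by less than $\varepsilon$. As $\varepsilon\to0$, the map $A_{N_k}$ tends to the map $\E_k$ that keeps the diagonal and the corner $\{i,j>k\}$, and deletes all other entries.

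Let $f$ be the matrix with all entries $1$, which is $n$ times a rank-one projection. Then $\E_kf\ge\zeta_k\zeta_k^*$, where $\zeta_k$ is the indicator vector of $\{j>k\}$. Define $\xi_k(j)=1/(j-k)$ for $j\ne k$, and $\xi_k(k)=0$. Hilbert's inequality says that $\sum_k\xi_k\xi_k^*\le\pi^2$. If $\E_kf\le a$ for all $k<n$, then
\[
\pi^2\tau(a)\ge\frac1n\sum_{k<n}|\langle\xi_k,\zeta_k\rangle|^2=\frac1n\sum_{k<n}\Big(\sum_{j=1}^{n-k}\frac1j\Big)^2\gtrsim\log^2n .
\]
For $\varepsilon$ small enough and every $p\ge1$, it follows that
\[
\|(A_Nf)_N\|_{L_p(\N;\ell_\infty)}\ge\|(A_Nf)_N\|_{L_1(\N;\ell_\infty)}\gtrsim\log^2n .
\]
Since $\|f\|_p=n^{1/p'}$, the choice $n=\lceil\exp p'\rceil$ shows that the constant in Theorem~\ref{thm1} is at least $c(p')^2$. Finally, $\tau(\Psi(f))=\Psi(n)/n$ for any Young function $\Psi$. So \eqref{orlicz} with $\Psi$ in place of $t\log^2(e+t)$ forces $\Psi(n)\gtrsim n\log^2n$ for large $n$. This completes the proofs of Theorems~\ref{thm1} and~\ref{thm2}.

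\end{document}
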